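\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bH}{\mathbb H}
\newcommand{\bD}{\mathbb D}
\newcommand{\DB}{\underline{\Omega}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\MHM}{MHM}

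\begin{document}

\title[Dual KAN vanishing via a dimension count]{Dual Kodaira--Akizuki--Nakano Vanishing via a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using mixed Hodge modules, Chen, Dirks and Olano showed that a lower bound on the depth of the Du Bois complexes implies dual Kodaira--Akizuki--Nakano vanishing, and that the converse holds for isolated singularities. We deduce both implications from one dimension count, whose only Hodge-theoretic input is Deligne's $E_1$-degeneration theorem.

We also give a short proof of their characterizations of this depth bound by local cohomology and Hodge--Lyubeznik numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety of dimension $n$ and let $L$ be an ample line bundle. When $X$ is smooth, the Kodaira--Akizuki--Nakano (KAN) theorem says that
\[ H^q(X,\Omega_X^p\otimes L^{-1})=0 \quad\text{for } p+q<n. \]
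When $X$ is singular, it is natural to replace $\Omega_X^p$ by the Du Bois complex $\DB_X^p$, but the vanishing can still fail. Chen, Dirks and Olano \cite{CDO} traced the failure to the local invariant
\[ c(X)=\sup\{k\in\Z_{\geq -1}\mid \depth(\DB_X^p)\geq n-p \text{ for all } p\leq k\}. \]
The purpose of this note is to give a simpler proof of their theorem.

\begin{introthm}[{\cite[Thm.~A]{CDO}}]\label{thm-Vanishing}
Let $L$ be an ample line bundle on an $n$-dimensional projective variety $X$. The inequality $c(X)\geq k$ implies
\[ \bH^q(X,\DB_X^p\otimes L^{-1})=0 \quad\text{whenever } p\leq k \text{ and } p+q<n. \]
For equidimensional $X$ with isolated singularities, the two conditions are equivalent.
\end{introthm}

The proof in \cite{CDO} goes through Saito's theory. The Du Bois complexes are identified with graded de Rham complexes of the constant Hodge module, the depth condition is translated by duality into a condition on the Hodge filtration of local cohomology, and Saito's vanishing theorem is then applied in each direction.

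We work directly with the definition of $\DB_X^p$. Write $\bD=R\cH om(-,\omega_X^\bullet)$ for Grothendieck duality and, for $K\in D^b_{\rm coh}(\cO_X)$, put
\[ \cE^q(K)=\cH^{-q}\bD(K), \qquad \depth(K)=\inf\{q\mid \cE^q(K)\neq 0\}. \]
Both directions of Theorem~\ref{thm-Vanishing} are contained in the case $d=n$ of the following formula.

\begin{introthm}\label{thm-Length}
Let $L$ be an ample line bundle on a projective variety $X$, and let $k,d\in\Z$. Suppose that $\cE^q(\DB_X^p)$ has finite support whenever $p\leq k$ and $p+q<d$. Then, for the same pairs $(p,q)$,
\[ \dim \bH^q(X,\DB_X^p\otimes L^{-1})=\length \cE^q(\DB_X^p). \]
\end{introthm}

If $L$ is replaced by a high power, the formula is Serre duality together with Serre vanishing. So we only need to see that $\dim\bH^q(X,\DB_X^p\otimes L^{-a})$ is constant along a progression $a=1,1+m,1+2m,\dots$. Restriction to a general divisor in $|L^m|$ shows that these numbers cannot go up, and degeneration of the Hodge--de Rham spectral sequence then shows that they cannot go down. The argument uses neither Hodge modules nor any vanishing theorem of Kodaira type. In particular, it reproves the smooth case.

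\begin{rmk}
The tools are those of Esnault and Viehweg's treatment of the smooth case \cite[\S\S2, 3, 6]{EV}: logarithmic connections, cyclic covers and induction on a divisor. For $p=0$, the idea of using Hodge theory to descend from Serre vanishing appears in \cite[\S9]{Kollar} and \cite[\S6]{KSS}, and Raynaud's argument in \cite{DI} is an analogue in positive characteristic. Hyperplane sections and cyclic covers of the higher Du Bois complexes are used by Kov\'acs \cite{Kovacs} to prove an injectivity theorem; see also \cite{Hiatt}. What we add is the two-sided count, which works in the truncated range $p\leq k$ and gives the converse at no extra cost.
\end{rmk}

\begin{rmk}
When $d=n$ and $\Q_X[n]$ is perverse outside a finite set, the formula of Theorem~\ref{thm-Length} can also be extracted from the proof in \cite{CDO}. Taking $d=n-{\rm lcdef}(X)$ and using the description of the local cohomological defect by depth \cite[Thm.~E]{MP}, one recovers the vanishing theorem of Popa and Shen \cite[Thm.~C]{PS}. A weak Lefschetz theorem under similar depth hypotheses is proved with Hodge modules in \cite[Thm.~11.2]{BurkeDual}.
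\end{rmk}

The second result of \cite{CDO} describes $c(X)$ in three further ways, and here mixed Hodge modules are part of the statement. For any $n$-dimensional variety $X$, let
\[ M=\mathbf D(\Q_X^H[n])\in D^b(\MHM(X)) \]
be the dual of the shifted constant object. With $i_x$ the inclusion of a point, the Hodge--Lyubeznik numbers of Garc\'ia L\'opez and Sabbah \cite{GLS}, in the form used in \cite{CDO}, are
\[ \lambda^{p,q}_{r,s}(\cO_{X,x})=\dim \Gr^F_{-p}\Gr^W_{p+q}\cH^r i_x^!(\cH^{n-s}M). \]

\begin{introthm}[{\cite[Thm.~B]{CDO}}]\label{thm-Char}
Let $X$ be a variety of dimension $n$ and let $k\geq -1$. Each of the following is equivalent to $c(X)\geq k$.
\begin{enumerate}
\item\label{it-LocCoh} $F_k\cH^j_X(\cO_Y)=0$ for all $j>\dim Y-n$. Here $X\subseteq Y$ is any given closed embedding into a smooth equidimensional variety.
\item\label{it-Defect} $\Gr^F_{-p}\DR(\tau^{<0}\Q_X^H[n])=0$ for all $p\leq k$.
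\item\label{it-HL} $\lambda^{p,q}_{r,s}(\cO_{X,x})=0$ for all $x\in X$, $s<n$, $p\geq -k$ and $q,r\in\Z$.
\end{enumerate}
\end{introthm}

For \eqref{it-LocCoh} and \eqref{it-Defect} we use the same Koszul argument as \cite{CDO} and \cite{Burke}, written without spectral sequences. For \eqref{it-HL}, the original proof quotes \cite[Lem.~1.8]{DOR}, which is proved by induction on dimension. We avoid that induction by computing at a single general point of the support of $F_k$.

\medskip

Section~\ref{sec-KAN} proves Theorems~\ref{thm-Vanishing} and~\ref{thm-Length}. Section~\ref{sec-Char} proves Theorem~\ref{thm-Char}, and ends with the slightly more general form of the converse in Theorem~\ref{thm-Vanishing} that is stated in the body of \cite{CDO}. We do not revisit the codimension bound or the results on one-step resolutions of that paper.

\section{Dual KAN Vanishing}\label{sec-KAN}

A variety is a reduced separated scheme of finite type over $\mathbf C$, and points are closed points. In this section $X$ is projective and $L$ is ample. We write $h^q$ for $\dim\bH^q$.

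\subsection{Depth and semi-simplicial varieties}

For $K\in D^b_{\rm coh}(\cO_X)$ and $x\in X$, let $\depth_xK=\inf\{q\mid \cE^q(K)_x\neq 0\}$, which is $+\infty$ if $K_x=0$. An exact triangle $K'\to K\to K''\xrightarrow{+1}$ gives exact sequences $\cE^{q+1}(K')\to\cE^q(K'')\to\cE^q(K)\to\cE^q(K')$. Hence
\begin{equation}\label{eq-Depth}
\begin{aligned}
\depth_xK&\geq\min\{\depth_xK',\ \depth_xK''\},\\
\depth_xK''&\geq\min\{\depth_xK'-1,\ \depth_xK\}.
\end{aligned}
\end{equation}
By Grothendieck--Serre duality, and by Serre vanishing for the finitely many cohomology sheaves of $\bD(K)$, we have
\begin{equation}\label{eq-Serre}
\bH^q(X,K\otimes L^{-a})^\vee\cong\bH^{-q}(X,\bD(K)\otimes L^a)\cong H^0(X,\cE^q(K)\otimes L^a)\quad\text{for } a\gg0.
\end{equation}

We call a semi-simplicial variety $X_\bullet$ \emph{smooth and proper} if every $X_j$ is smooth and proper and only finitely many $X_j$ are non-empty. The $X_j$ need not be connected or equidimensional. A hyperresolution $\varepsilon\colon X_\bullet\to X$ of the projective variety $X$ is of this kind, and by definition
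\[ \DB_X^p=R\varepsilon_*\Omega^p_{X_\bullet}; \]
see \cite{DuBois} and \cite[Exp.~V]{GNPP}. This complex is zero for $p<0$, and it restricts to $\Omega^p$ on the smooth locus of $X$.

The following is all the Hodge theory that we need. By GAGA, it may be read in the Zariski topology.

\begin{thm}[{Deligne \cite[\S8.1]{Deligne}; see also \cite[Ch.~5]{PetersSteenbrink}}]\label{thm-Deligne}
For a smooth and proper semi-simplicial variety $Y_\bullet$, the spectral sequence
\[ E_1^{p,q}=\bH^q(Y_\bullet,\Omega^p_{Y_\bullet})\Longrightarrow\bH^{p+q}(Y_\bullet,\Omega^\bullet_{Y_\bullet}) \]
degenerates at $E_1$.
\end{thm}

\subsection{Logarithmic forms along a general divisor}\label{ss-Log}

Let $\varepsilon\colon X_\bullet\to X$ be any smooth and proper semi-simplicial variety over $X$, not necessarily a hyperresolution. We omit pull-backs of $L$ from the notation.

Fix $m\geq2$ such that $L^m$ is globally generated, and a general section $\sigma\in H^0(X,L^m)$. By Bertini's theorem, $\sigma$ cuts out a smooth, possibly empty, divisor $D_j$ on each $X_j$. These divisors form a smooth and proper semi-simplicial variety $D_\bullet$ over $X$. For $a\geq1$, put
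\[ \cC_a^p=\Omega^p_{X_\bullet}(\log D_\bullet)\otimes L^{-a}. \]
The residue and restriction sequences \cite[2.3]{EV} are compatible with the face maps, because all the $D_j$ are defined by the same section. We thus have exact sequences on $X_\bullet$:
\begin{gather}
0\to\Omega^p_{X_\bullet}\to\Omega^p_{X_\bullet}(\log D_\bullet)\to\Omega^{p-1}_{D_\bullet}\to0,\label{eq-Residue}\\
0\to\Omega^p_{X_\bullet}(\log D_\bullet)\otimes L^{-m}\xrightarrow{\ \sigma\ }\Omega^p_{X_\bullet}\to\Omega^p_{D_\bullet}\to0.\label{eq-Restrict}
\end{gather}

\begin{lem}\label{lem-Hodge}
For all $i,k\in\Z$ and all positive $a\equiv1\pmod m$, we have
\[ \sum_{p\leq k}h^{i-p}(X_\bullet,\cC_1^p)\leq\sum_{p\leq k}h^{i-p}(X_\bullet,\cC_a^p). \]
\end{lem}

\begin{proof}
Let $e$ be a local generator of $L$ on $X$, and write $\sigma=ze^m$. For every $b\geq1$, the formula
\[ \nabla(\eta\otimes e^{-b})=\Big(d\eta+\frac bm\,\frac{dz}{z}\wedge\eta\Big)\otimes e^{-b} \]
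is independent of $e$ and makes $\cC_b^\bullet$ a complex on $X_\bullet$. We verify two standard properties of these complexes (compare \cite[2.10, 3.16]{EV}). Near a point of $D_j$, we complete $z$ to \'etale coordinates $z,y_1,y_2,\dots$ on $X_j$.

First, \emph{multiplication by $\sigma$ is a quasi-isomorphism $\cC^\bullet_{b+m}\to\cC^\bullet_b$.} It is an injective map of complexes, and its cokernel is locally $\cC_b^\bullet/z\cC_b^\bullet$. Let $\iota$ be contraction with $z\partial_z$. By Cartan's formula, $\nabla\iota+\iota\nabla$ is the Lie derivative along $z\partial_z$ plus $b/m$. This Lie derivative kills $dz/z$ and the $dy_\nu$, and it sends functions to multiples of $z$. So on the cokernel the non-zero scalar $b/m$ is locally null-homotopic, and the cokernel is acyclic.

Second, \emph{the spectral sequence $\bH^q(X_\bullet,\cC_1^p)\Rightarrow\bH^{p+q}(X_\bullet,\cC_1^\bullet)$ degenerates at $E_1$.} Let $X'\to X$ be the cyclic cover defined by $\sigma$, given locally by $t^m=z$, and let $\pi\colon X'_\bullet\to X_\bullet$ be its base change. The map $\pi$ is finite and is \'etale away from $D_\bullet$, and over a point of $D_j$ the functions $t,y_1,y_2,\dots$ are coordinates on $X'_j$. So $X'_\bullet$ is smooth and proper. Consider the direct summand of $\pi_*\Omega^\bullet_{X'_\bullet}$ on which $\mu_m$ acts by the same character as on $t$. Since $m\geq 2$ and $dt=\frac tm\frac{dz}z$, it consists of the forms $t\eta$ with $\eta\in\Omega^\bullet_{X_\bullet}(\log D_\bullet)$, and $t\eta\mapsto\eta\otimes e^{-1}$ identifies it with $\cC_1^\bullet$. The degeneration now follows from Theorem~\ref{thm-Deligne} for $X'_\bullet$.

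Let $H_b=\bH^i(X_\bullet,\cC_b^\bullet)$, with the filtration $F$ induced by the subcomplexes $\cC_b^{\geq p}$. The first property gives an isomorphism $H_a\to H_1$ which maps $F^{k+1}H_a$ into $F^{k+1}H_1$. Therefore
\[ \sum_{p\leq k}h^{i-p}(X_\bullet,\cC_1^p)=\dim H_1/F^{k+1}H_1\leq\dim H_a/F^{k+1}H_a\leq\sum_{p\leq k}h^{i-p}(X_\bullet,\cC_a^p). \]
The equality is the second property. The last inequality holds because $\Gr_F^pH_a$ is a subquotient of $\bH^{i-p}(X_\bullet,\cC_a^p)$.
\end{proof}

\subsection{The dimension count}

Theorem~\ref{thm-Length} is the case of the next statement in which $\varepsilon$ is a hyperresolution. Allowing any $X_\bullet$ lets us pass to $D_\bullet$ without checking that it resolves anything.

\begin{thm}\label{thm-General}
Let $\varepsilon\colon X_\bullet\to X$ be a smooth and proper semi-simplicial variety over $X$, and put $A^p=R\varepsilon_*\Omega^p_{X_\bullet}$. Let $k,d\in\Z$, and suppose that $\cE^q(A^p)$ has finite support whenever $p\leq k$ and $p+q<d$. Then, for these pairs $(p,q)$ and every ample $L$,
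\[ h^q(X,A^p\otimes L^{-1})=\length\cE^q(A^p). \]
\end{thm}

\begin{proof}
We use induction on $\max_j\dim X_j$. There is nothing to prove if all $X_j$ are empty. Choose $m$ and $\sigma$ as in Subsection~\ref{ss-Log}, with $\sigma$ non-zero at each of the finitely many points of the supports in the hypothesis. Put $B^p=R\varepsilon_*\Omega^p_{D_\bullet}$.

We first show that
\begin{equation}\label{eq-DepthD}
\depth B^p\geq d-1-p\quad\text{for all } p\leq k.
\end{equation}
It suffices to check this at a point $x$ with $\sigma(x)=0$, where the choice of $\sigma$ gives $\depth_xA^p\geq d-p$ for all $p\leq k$. The claim is trivial for $p<0$. If it holds for $p-1$, then \eqref{eq-Residue} and \eqref{eq-Depth} give $\depth_xR\varepsilon_*\Omega^p_{X_\bullet}(\log D_\bullet)\geq d-p$, and then \eqref{eq-Restrict} and \eqref{eq-Depth} give $\depth_xB^p\geq d-p-1$. This proves \eqref{eq-DepthD}.

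We may therefore apply the induction hypothesis to $D_\bullet$, with $d-1$ and $L^a$ in place of $d$ and $L$. It gives
\begin{equation}\label{eq-VanishD}
\bH^q(X,B^p\otimes L^{-a})=0\quad\text{for } p\leq k,\ p+q<d-1,\ a\geq1.
\end{equation}

From now on let $p\leq k$ and $p+q<d$, and set
\[ u_a^{p,q}=h^q(X,A^p\otimes L^{-a}),\qquad v_a^{p,q}=h^q(X_\bullet,\cC_a^p). \]
Twist \eqref{eq-Residue} and \eqref{eq-Restrict} by $L^{-a}$. By \eqref{eq-VanishD} and the projection formula, $\bH^{q-1}$ of the last term vanishes in both sequences, so in both the first map is injective on $\bH^q$. Thus $v_a^{p,q}\geq u_a^{p,q}\geq v_{a+m}^{p,q}$, and we obtain a chain
\begin{equation}\label{eq-Chain}
v_1^{p,q}\geq u_1^{p,q}\geq v_{1+m}^{p,q}\geq u_{1+m}^{p,q}\geq v_{1+2m}^{p,q}\geq\cdots.
\end{equation}
Fix $i<d$ and add up these chains over all pairs with $p\leq k$ and $p+q=i$. A strict inequality in any one of them would give $\sum_{p\leq k}v_1^{p,i-p}>\sum_{p\leq k}v_a^{p,i-p}$ for large $a\equiv1\pmod m$, contradicting Lemma~\ref{lem-Hodge}. So every chain \eqref{eq-Chain} is constant. Taking $a\equiv1\pmod m$ large and using \eqref{eq-Serre}, we conclude that
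\[ u_1^{p,q}=u_a^{p,q}=h^0(X,\cE^q(A^p)\otimes L^a)=\length\cE^q(A^p).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Vanishing}]
By definition, $c(X)\geq k$ means that $\cE^q(\DB_X^p)=0$ for $p\leq k$ and $p+q<n$. In that case Theorem~\ref{thm-Length}, with $d=n$, gives the vanishing.

Conversely, let $X$ be equidimensional with isolated singularities. Near a smooth point, $\DB_X^p$ is a vector bundle on a smooth $n$-fold, so it has depth at least $n$ there. Hence the sheaves $\cE^q(\DB_X^p)$ with $p+q<n$ are supported on the finite set $X_{\rm sing}$. By Theorem~\ref{thm-Length}, the vanishing forces those with $p\leq k$ to have length zero, and so $c(X)\geq k$.
\end{proof}

\section{Equivalent Characterizations}\label{sec-Char}

We use right $\cD$-modules and increasing Hodge filtrations, so that $F_k=F^{-k}$ on a mixed Hodge structure. The one exception is $\cH^j_X(\cO_Y)$, which carries its usual filtration as a left module: its $F_k$ corresponds to $F_{k-\dim Y}$ of the associated right module. Tate twists satisfy $F_k(N(\ell))=F_{k-\ell}N$.

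Besides the six functors, which lift those on $\cD$-modules, we use the following foundational facts from \cite{SaitoMHP,SaitoMHM}.
\begin{itemize}
\item On a smooth variety, the Hodge filtration is a good filtration and morphisms are strict. So $F_k$ and $\Gr^F_k$ are exact functors with coherent values.
\item For a closed embedding $i$ of smooth varieties, $F_k(i_*N)=0$ if and only if $F_kN=0$.
\item On a dense smooth open subset of its support, a mixed Hodge module $N$ is given by a variation of mixed Hodge structure $\cV$. On a connected component $Z$ of this subset, of dimension $\ell$, we have $F_kN=\omega_Z\otimes F_{k+\ell}\cV$ and $i_x^!N=\cV_x(-\ell)[-\ell]$.
\item The functors $\Gr^F_p\DR$ commute with direct image by closed embeddings, and $\Gr^F_p\DR\circ\,\mathbf D\cong\bD\circ\Gr^F_{-p}\DR$.
\end{itemize}
We also use the comparison $\Gr^F_{-p}\DR(\Q_X^H)\cong\DB_X^p[-p]$ of \cite[Thm.~0.2]{SaitoMHC}. Together with the last fact, it gives
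\begin{equation}\label{eq-Compare}
\cH^j\Gr^F_p\DR(M)\cong\cE^{n-p-j}(\DB_X^p).
\end{equation}

\subsection{Detecting the lowest Hodge pieces}

Let $Y$ be a smooth variety. The first lemma is known; it appears in \cite{Burke}, and it underlies the argument of \cite{CDO}.

\begin{lem}\label{lem-Koszul}
Let $K\in D^b(\MHM(Y))$ and $k,b\in\Z$. Then $F_k\cH^jK=0$ for all $j>b$ if and only if $\Gr^F_p\DR(K)\in D^{\leq b}$ for all $p\leq k$.
\end{lem}

\begin{proof}
Represent $K$ by a bounded complex. Then $\Gr^F_pK$ is a subcomplex of $\Gr^F_p\DR(K)$, and the quotient is an iterated extension of the complexes $\Gr^F_{p-i}K\otimes\bigwedge^i\cT_Y[i]$ with $i\geq1$. If $F_{p-1}\cH^jK=0$ for all $j>b$, this quotient lies in $D^{\leq b-1}$, and so
\[ \cH^j\Gr^F_p\DR(K)\cong\Gr^F_p\cH^jK=F_p\cH^jK\quad\text{for all } j>b. \]
The lemma follows by induction on $k$, as both conditions hold for $k\ll0$.
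\end{proof}

The second lemma is the case of \cite[Lem.~1.8]{DOR} that we need, with a direct proof.

\begin{lem}\label{lem-Points}
Let $N\in\MHM(Y)$. Then $F_kN=0$ if and only if $F_k\cH^ri_x^!N=0$ for all $x\in Y$ and $r\in\Z$.
\end{lem}

\begin{proof}
Suppose $F_kN=0$. For a regular function $f$, the localization $N[1/f]$ is a mixed Hodge module which agrees with $N$ where $f\neq0$ and has no $f$-torsion. Hence $F_k(N[1/f])=0$. Near $x$, the object $i_{x*}i_x^!N$ is represented by the \v Cech complex
\[ N\to\bigoplus_\nu N[1/y_\nu]\to\bigoplus_{\mu<\nu}N[1/y_\mu y_\nu]\to\cdots \]
on coordinates $y_\nu$ centered at $x$ (see \cite[\S4.4]{SaitoMHM}). So $F_k$ vanishes on its cohomology.

Suppose now that $F_kN\neq0$, and let $Z$ be the support of this coherent sheaf. Let $N'=\cH^0i_{Z*}i_Z^!N\subseteq N$ be the submodule of sections supported on $Z$. It contains $F_kN$, so $F_kN'=F_kN$ and $F_k(N/N')=0$. The first part, applied to $N/N'$, gives
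\[ F_k\cH^ri_x^!N\cong F_k\cH^ri_x^!N'\quad\text{for all } x \text{ and } r. \]
Shrink $Y$ around a general point $x$ of a component of $Z$. We may then assume that $Z$ is smooth and connected of dimension $\ell$, and that $N'$ comes from a variation $\cV$ on $Z$. Since $F_kN'$ has support $Z$, the subbundle $F_{k+\ell}\cV$ is non-zero. Therefore $F_k\cH^\ell i_x^!N\cong F_{k+\ell}\cV_x\neq0$.
\end{proof}

\subsection{The characterizations and the non-CCI locus}

\begin{proof}[Proof of Theorem~\ref{thm-Char}]
With $n$ fixed, all the conditions are local on $X$. So we may assume that $X$ is closed in a smooth equidimensional variety $Y$, taking the given embedding in case \eqref{it-LocCoh}, and we view $M$ as an object on $Y$. We show that each condition is equivalent to
\begin{equation}\label{eq-Star}
F_k\cH^jM=0\quad\text{for all } j>0.
\end{equation}

By \eqref{eq-Compare}, the inequality $c(X)\geq k$ says that $\Gr^F_p\DR(M)\in D^{\leq0}$ for all $p\leq k$. This is equivalent to \eqref{eq-Star} by Lemma~\ref{lem-Koszul} with $b=0$.

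Let $i\colon X\to Y$ be the embedding. Since $Y$ is smooth, $i^!\Q_Y^H[\dim Y]\cong M(-\dim Y)[n-\dim Y]$. The Tate twist cancels the shift between left and right filtrations, so
\[ \omega_Y\otimes F_k\cH_X^{\dim Y-n+j}(\cO_Y)\cong F_k\cH^jM. \]
Thus \eqref{it-LocCoh} is a restatement of \eqref{eq-Star}.

By duality, \eqref{it-Defect} says that $\Gr^F_p\DR(\tau^{>0}M)=0$ for all $p\leq k$. This is equivalent to \eqref{eq-Star} by Lemma~\ref{lem-Koszul}, applied to $\tau^{>0}M$ and every $b$.

Finally, \eqref{it-HL} says that $F_k\cH^ri_x^!(\cH^jM)=0$ for all $x$, all $r$ and all $j>0$. This is equivalent to \eqref{eq-Star} by Lemma~\ref{lem-Points}.
\end{proof}

Following \cite{CDO}, let $X_{\rm nCCI}$ be the support of $\tau^{<0}\Q_X^H[n]$, that is, the locus where $X$ is not a cohomologically complete intersection. The converse in Theorem~\ref{thm-Vanishing} is proved there whenever this locus is finite. That form also follows from Theorem~\ref{thm-Length}, with Hodge modules serving only to translate the hypothesis.

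\begin{cor}
Let $X$ be projective of dimension $n$ with $X_{\rm nCCI}$ finite, and let $L$ be ample. Then $c(X)\geq k$ if and only if $\bH^q(X,\DB_X^p\otimes L^{-1})=0$ whenever $p\leq k$ and $p+q<n$.
\end{cor}

\begin{proof}
Outside $X_{\rm nCCI}$ we have $\cH^jM=0$ for $j>0$. By Lemma~\ref{lem-Koszul} and \eqref{eq-Compare}, the sheaves $\cE^q(\DB_X^p)$ with $p+q<n$ are therefore supported on $X_{\rm nCCI}$. Now apply Theorem~\ref{thm-Length} with $d=n$.
\end{proof}

\end{document}
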